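\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\def\mpl{M_{\rm Pl}}
\def\p{\partial}
\def\d{\mathrm{d}}
\def\F{\mathcal{F}}
\def\A{\mathcal{A}}
\def\e{\epsilon}

\begin{document}

\begin{center}{\Large\bf Spherically Symmetric Solutions\\[4pt] beyond the Decoupling Limit}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 1cm

\begin{abstract}
Studies of ghost-free massive gravity in its decoupling limits have found that the screened field of a static star is unstable, except in a one-parameter family of models known as restricted Galileons. We revisit this question in the full theory. We derive the short-wavelength Lagrangian of all five polarizations on a static spherically symmetric background, exactly in the graviton mass and in the gravitational potential. We then prove that a weak vacuum field which agrees with General Relativity to one percent cannot be stable throughout a shell in which the gravitational acceleration is much larger than an explicit scale $m_*$. For generic couplings of order one, $m_*$ is of the order of the graviton mass. The proof is uniform in the couplings and uses neither the asymptotics nor the equation of state of the source. It also covers backgrounds with a helicity-1 field. In particular, the restricted Galileons are no exception. Their screened solution has a gradient instability, invisible in the decoupling limit, which for a Hubble-scale graviton mass extends a few thousand astronomical units from the Sun.
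\end{abstract}

\newpage

\section{Introduction and Summary}

Ghost-free massive gravity \cite{dRG,dRGT} is specified by the graviton mass $m$ and two dimensionless couplings, $\alpha$ and $\beta$. To pass solar system tests it relies on the Vainshtein mechanism \cite{Vainshtein}, which screens the helicity-0 mode near a source. The screened configuration must also be stable, and this has proved to be a strong requirement.

Berezhiani, Chkareuli, de Rham, Gabadadze and Tolley \cite{Mixed} studied it in the scalar-tensor sector of the decoupling limit (see also \cite{KNT}). For $\beta\neq0$ they found that asymptotically flat screened solutions are unstable, and that those with cosmological asymptotics are destabilized by the pressure of the source. This left the restricted Galileons, $\beta=0$ and $\alpha>0$, whose screened solution is stable in that sector \cite{BCG}. They also noted that a background for the helicity-1 field might evade their argument.

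Aoki and Mizuno \cite{AM} later included helicity-1 fluctuations, in a limit where the metric is frozen to a solution of General Relativity (GR), and confirmed the instability. Their analysis assumes $\beta\neq0$, because for $\beta=0$ their scalar kinetic matrix vanishes in vacuum at leading order. For $\beta=0$ and $0<\alpha<1/2$, Albertini, Ko\.zuszek and Wiseman \cite{AKW} showed that regularity bounds the central pressure from below, given a condition on the vierbein at infinity. That result concerns the existence of backgrounds and not their stability. The $\beta=0$ models remain the candidates for phenomenology. Their helicity-2 characteristics were recently found on all backgrounds \cite{dRKTW}, while those of the other three modes were left open.

Here we treat all five modes on static spherically symmetric backgrounds, with no limit taken. Write the metric as
\begin{equation}
\d s^2=-N^2\d t^2+\d l^2+r^2\d\Omega^2,\qquad a\equiv\frac{N'}{N},\qquad \kappa\equiv\frac{1-r'}{r},
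\label{metric}
\end{equation}
where a prime denotes $\d/\d l$. The quantity $a$ is the acceleration of a static observer. In the weak field of GR, $a\simeq\kappa\simeq GM/r^2$, whereas an unscreened helicity-0 mode gives $a\simeq2\kappa$. We call a background \emph{stable} at a given radius if every physical short-wavelength fluctuation there has positive energy, so that there is no ghost, gradient instability or degenerate mode. Our main result is the following.

\medskip\noindent
{\it For any values of the couplings, no static spherically symmetric solution is stable throughout a vacuum shell $r_1\le r\le1.1\,r_1$ on which}
\begin{equation}
0<\kappa r\le10^{-3},\qquad \left|\frac a\kappa-1\right|\le10^{-2},\qquad \kappa\ge10^5\,m_* .
\label{hyp}
\end{equation}

\noindent
The first condition says that the field is weak, and the second that it is screened. The scale $m_*$ is defined in \eqref{mstar}. It depends only on the couplings and on the relative rate of the clocks of the physical and reference metrics. Where the two rates agree,
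\begin{equation}
m_*=m\,\max\big(|\alpha|^{1/2},|\alpha|^{-1/2}\big)\qquad\text{for every }\beta .
\label{mstar1}
\end{equation}
At the surface of the Sun $\kappa\simeq4\times10^{11}H_0$, so for $m_*\sim H_0$ the third condition holds with a wide margin. We have not tried to optimize the constants in \eqref{hyp}.

The result excludes the case $\beta=0$, $\alpha>0$ left open by \cite{Mixed,AM}. Being uniform in $\beta$, it also excludes arbitrarily small nonzero $\beta$, which an expansion at fixed couplings cannot reach. For the self-accelerating backgrounds of \cite{Mixed} it removes the need for pressure. The decoupling limit misses the effect because it drops terms of relative size $a^2/m^2$ in the angular gradient energy, and these are enormous near a real star.

Section 2 fixes our conventions. Section 3 gives the backgrounds and the exact stability conditions, and section 4 proves that they are incompatible with \eqref{hyp}. Section 5 locates the onset of the instability for the restricted Galileons, and section 6 discusses what remains open. The algebra is given in two appendices.

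\section{The Theory}

The gravitational Lagrangian is
\begin{equation}
\mathcal L=\mpl^2\sqrt{-g}\left(\tfrac12R-V\right),\qquad V=\sum_{n=0}^3b_n\,e_n(S),\qquad (S^2)^\mu{}_\nu=\p^\mu\phi^a\p_\nu\phi^b\eta_{ab},
\end{equation}
where $e_n$ are the elementary symmetric polynomials, and matter couples minimally to $g_{\mu\nu}$. Equivalently, one may put $S^a{}_b=\Lambda^a{}_c\,e_b^\mu\p_\mu\phi^c$ and extremize over the Lorentz matrix $\Lambda$ \cite{HR,OT}. We allow the eigenvalues $s_a$ of $S$ to have either sign, since the solution of \cite{BCG} has negative ones. We only assume $s_a+s_b\neq0$ for $a\neq b$, without which the square root is not differentiable.

The couplings enter through three polynomials, each a partial derivative of the previous one:
\begin{align}
U(x,y,z)&=b_0+b_1(x+y+z)+b_2(xy+yz+zx)+b_3xyz,\nonumber\\
Q(x,y)&=b_1+b_2(x+y)+b_3xy,\qquad P(x)=b_2+b_3x .
\end{align}
The parameters of \cite{Mixed} are given by $U(1,1,1)=0$, $Q(1,1)=m^2$, $P(1)=\alpha m^2$ and $b_3=-6\beta m^2$. The first relation only tunes away the cosmological constant, and the proof does not use it.

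\section{Static Spherically-Symmetric Configurations}

\subsection{Backgrounds}

We supplement \eqref{metric} with the stationary ansatz
\begin{equation}
\phi^0=(1+c)\,t+T(l),\qquad \phi^i=r\,s(l)\,n^i,
\end{equation}
where $n^i$ is the radial unit vector. The constant $c\neq-1$ is the one that labels the cosmological asymptotics in \cite{Mixed}, and $T$ is the background of the helicity-1 field.

The matrix $S$ consists of a double eigenvalue $s$ and a $2\times2$ block $\Sigma$ in the $(t,l)$ plane. With $A\equiv Q(s,s)$,
\begin{equation}
V=U(0,s,s)+A\,{\rm tr}\,\Sigma+(b_2+2b_3s)\det\Sigma .
\end{equation}
The off-diagonal Einstein equation is $A\,\Sigma^0{}_1=0$, which gives the two familiar branches \cite{KNT1,GM}. A helicity-1 background, $T'\neq0$, therefore requires $A=0$.

A point with $A=0$ is never stable. For spherically symmetric fluctuations $\det\Sigma$ is a Jacobian, so the Maxwell term of the radial helicity-1 electric field comes entirely from $A\,{\rm tr}\,\Sigma$. When $A=0$ this field can be excited at no cost in energy. This is a known pathology, and on the self-accelerating solutions of this branch the Hamiltonian is in fact unbounded below \cite{KNKT}. From now on we take $A\neq0$, in which case we will find fluctuations of strictly negative energy.

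The matrix $S$ is then diagonal, with
\begin{equation}
s_0=\frac{1+c}{N},\qquad s_1=(rs)',\qquad s_2=s_3=s .
\end{equation}
The relative sign of $s_1$ and $s$ is the one required by a regular center. Let $U_a$ be $U$ evaluated on the three eigenvalues other than $s_a$, and let $Q_{ab}$ be $Q$ evaluated on the two other than $s_a,s_b$. We abbreviate
\begin{gather}
A=Q_{01},\qquad B=Q_{12}=Q(s_0,s),\qquad C=Q_{02}=Q(s_1,s),\qquad D=Q_{23}=Q(s_0,s_1),\nonumber\\
P=P(s),\qquad P_0=P(s_0),\qquad P_1=P(s_1).
\end{gather}
With $U_*\equiv U(s_0,s_0,s_0)$ and $Q_*\equiv Q(s_0,s_0)$, the scale in \eqref{hyp} is
\begin{equation}
m_*^2\equiv\max\left(|U_*|,\ \frac{Q_*^2}{|P_0|},\ |P_0|\,s_0^2\right),
\label{mstar}
\end{equation}
understood to be infinite if $P_0=0$. It does not involve the profile $s(l)$, and it reduces to \eqref{mstar1} at $s_0=1$.

The sectional curvatures of \eqref{metric} are
\begin{equation}
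K_{01}=-a'-a^2,\quad K_{02}=-\frac ar+a\kappa,\quad K_{12}=\kappa'+\frac{\kappa r'}r,\quad K_{23}=\frac{2\kappa}r-\kappa^2 .
\label{curv}
\end{equation}
In vacuum, Einstein's equations and the equation for $\phi^i$ read (compare \cite{GM})
\begin{gather}
K_{23}+2K_{12}=U_0,\qquad K_{23}+2K_{02}=U_1,\qquad K_{01}+K_{02}+K_{12}=U_2,\label{einst}\\
A\,a=2B\kappa .\label{vec}
\end{gather}
Differentiating \eqref{vec}, with $s_0'=-as_0$ and $s'=(s_1-s)/r+\kappa s$, gives the scalar constraint
\begin{multline}
AK_{01}+2BK_{12}+2CK_{02}+DK_{23}\\
=-Aa^2-(2B+D+2P_0s)\kappa^2+2\big[C+P(s+s_0)\big]a\kappa .
\label{scal}
\end{multline}

\subsection{Fluctuations}

Let $h_{ab}$ be the metric fluctuation, and let $\xi^a$ be the components of $\delta\phi$ in the spherical orthonormal frame of the reference metric. The index $c$ runs over $0,2,3$, and all sums over it are written explicitly. Appendix A shows that, up to a total derivative, the part of $V$ quadratic in $\xi$ is exactly
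\begin{equation}
V_2=\frac12\sum_{a<b}\chi_{ab}\F_{ab}\F^{ab}-\sum_cj_c\,\xi^c\F_{1c}+\frac12\sum_a\mu_a\,\xi^a\xi_a,\qquad \chi_{ab}=\frac{Q_{ab}}{s_a+s_b}.
\label{V2}
\end{equation}
Here $\F_{ab}=\nabla_a\xi_b-\nabla_b\xi_a$, except that $\F_{10}$, $\F_{12}$ and $\F_{13}$ contain the additional terms $-a\xi_0$, $\kappa\xi_2$ and $\kappa\xi_3$. The other coefficients are
\begin{align}
j_0&=-2\kappa P,\qquad j_2=j_3=aP-\kappa P_0,\qquad \mu_1=-2j_2/r,\nonumber\\
\mu_0&=2PK_{12}+2P_1\kappa/r-2b_2\kappa^2+2Pa\kappa,\label{mus}\\
\mu_2=\mu_3&=PK_{01}+P_0K_{12}+P_1K_{02}-P_0\kappa^2+(P-P_1+2b_2)a\kappa .\nonumber
\end{align}

Since \eqref{V2} has the form of a Proca Lagrangian, we write $\xi_a=\A_a+\p_a\pi$. Short wavelengths are governed by the terms with two derivatives,
\begin{equation}
\mathcal L^{(2)}/\mpl^2=-\tfrac14h^{ab}G^{(1)}_{ab}[h]-\tfrac12h^{ab}X_{ab}-V_2 .
\label{princ}
\end{equation}
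In $V_2$ the curl is now that of $\A$, and each undifferentiated $\xi_a$ is replaced by $\p_a\pi$. The mixing tensor is identically conserved at this order. Its diagonal entries are $X^a{}_a=\sum_{b\neq a}Q_{ab}\p^b\p_b\pi$, and its off-diagonal ones are $X^a{}_b=-Q_{ab}\p^a\p_b\pi$.

For a wave of momentum $k_a$, solving $G^{(1)}_{ab}=-X_{ab}$ turns the first two terms of \eqref{princ} into $(X_{ab}X^{ab}-\frac12X^2)/2k^2$. If $k_a$ lies in the $(0,1)$ plane or along the direction $2$, this equals $-\frac12\sum_a\gamma_a\p^a\pi\p_a\pi$, with
\begin{equation}
\gamma_0=2AC-\tfrac12A^2,\qquad\gamma_1=2AB-\tfrac12A^2,\qquad\gamma_2=2BC-\tfrac12(D-B-C)^2 .
\end{equation}

Two kinds of fluctuations suffice for our purposes. The first are radial waves, for which the helicities decouple. The transverse components of $\A$ have energy density $\frac12\chi_{02}(\p_0\A)^2+\frac12\chi_{12}(\p_1\A)^2$, in units of $\mpl^2$. In the helicity-0 sector Gauss's law fixes $\F_{10}$, and the energy density is $\frac12Z_0(\p_0\pi)^2+\frac12Z_1(\p_1\pi)^2$.

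The second are initial data at rest which vary along the direction $2$. Given $\pi$, we take $h$ to solve the static Einstein equations, so that all constraints hold, and we choose $\A_1$ so that $\chi_{12}\F_{12}=j_2\p_2\pi$. The energy density is then $\frac12Z_2(\p_2\pi)^2$. The three coefficients are
\begin{equation}
Z_0=\mu_0+\gamma_0-\frac{j_0^2}{\chi_{01}},\qquad Z_1=\mu_1+\gamma_1,\qquad Z_2=\mu_2+\gamma_2-\frac{j_2^2}{\chi_{12}} .
\label{Z}
\end{equation}
Under the conditions \eqref{hyp}, $A\neq0$ and \eqref{vec} imply $\chi_{12}\neq0$. Hence there are fluctuations of negative energy unless
\begin{equation}
\chi_{12}>0,\qquad Z_0\ge0,\qquad Z_1\ge0,\qquad Z_2\ge0 .
\label{stab}
\end{equation}

These expressions reproduce two known limits. For $\beta=0$, dropping the terms quadratic in $a$ and $\kappa$, the cosmological background of \cite{BCG} gives $Z_0=3(5+3\sqrt3)m^4$ and $Z_1=\frac32(1+\sqrt3)m^4$, in agreement with eq.~(10) there. For $\beta\neq0$ and $m\to0$ on a weak Schwarzschild field, $Z_0/2m^2$ and $Z_1/2m^2$ reduce to eqs.~(4.22) and (4.23) of \cite{AM}. The second comparison tests the terms of order $(GM)^2$ and the scalar-vector mixing.

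\subsection{Three Identities}

At a given radius we choose units in which $\kappa=1$. We describe the geometry by
\begin{equation}
\Gamma=\frac a\kappa,\qquad\theta=\Gamma-1,\qquad\tau=1-\frac\Gamma2,\qquad L=\frac2{\kappa r},\qquad u=U_1 .
\end{equation}
Let $x=s-s_0$. Equation \eqref{vec} says that $B=\Gamma A/2$, so $Px=A-B=\tau A$. On a screened background $\tau\simeq1/2$, and therefore neither $P$ nor $x$ vanishes. We can then define
\begin{equation}
y=\frac{s-s_1}x,\qquad z=\frac{s_0}x,\qquad\nu=Ax,\qquad p=\frac{P_0}P,\qquad\e=p-\Gamma,\qquad\zeta_a=\frac{Z_a}P,
\end{equation}
together with
\begin{equation}
v=\tau\,\frac{s+s_1}x=\tau(2+2z-y).
\label{v}
\end{equation}
Note that $\nu=Px^2/\tau$ and $\chi_{12}=\Gamma P/2v$. The conditions \eqref{stab} thus leave two possibilities:
\begin{equation}
(+):\quad\nu>0,\ \ v>0,\ \ \zeta_a\ge0;\qquad\qquad(-):\quad\nu<0,\ \ v<0,\ \ \zeta_a\le0 .
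\end{equation}

The second Einstein equation and the definition of $Z_1$ become
\begin{equation}
u=2\Gamma-1-\theta L,\qquad\zeta_1=L\e+(\Gamma-\tfrac12)\,\nu/\tau .
\label{uz}
\end{equation}
The scalar constraint can be used to remove the large parameter $L$ from everything else. As shown in appendix B, this gives three exact identities:
\begin{align}
\tau y\,\zeta_1&=\tfrac32\Gamma-2\tau(1+z)(\Gamma-\e)+(1+\tfrac12\Gamma)u+\tfrac12\theta\nu,\label{I1}\\
\tau\zeta_0&=3(1-v)+(2-\tau y)(u+\nu)-\tfrac32\nu y,\label{I0}\\
\tau(\zeta_1+2\zeta_2)&=Wv-\tfrac12\Gamma(1+\Gamma)-\tau\e+\big[3\tau-2+\tau p(1+y)\big]u\nonumber\\
&\quad+\big[3\Gamma-2+\tau p-(3\tau\Gamma+3\tau p-\tau-\tfrac32)y-\tau^2(1-p)^2y^2\big]\nu,\label{I2}
\end{align}
where $W=(2\Gamma-1)p-4\tau\e^2/\Gamma$. The last identity comes from the sum $Z_0+Z_1+2Z_2$, following the idea of \cite{AM} of examining the trace of the kinetic matrix.

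Finally, expanding $B$ and $U_1$ around $s=s_0$ gives
\begin{equation}
\tfrac12\Gamma A=Q_*+P_0x,\qquad u=U_*+2Q_*x+P_0x^2,\qquad\tau p\,\nu=P_0x^2 .
\label{taylor}
\end{equation}

\section{Instability of the Screened Configurations}

We now assume \eqref{hyp} and \eqref{stab} throughout the shell and derive a contradiction. In our units \eqref{hyp} reads
\begin{equation}
L\ge2000,\qquad|\theta|\le10^{-2},\qquad|U_*|,\ \ Q_*^2/|P_0|,\ \ |P_0|s_0^2\ \le10^{-10}.
\label{hyp2}
\end{equation}
At each radius we distinguish two regimes, according to whether the backreaction $|P_0|x^2$ is above or below $\eta\equiv10^{-4}$. The first contains the restricted Galileons, and the second contains the limit studied in \cite{AM}.

\subsection{Large Backreaction}

Suppose that $|P_0|x^2\ge\eta$, and let $q=Q_*/A$. From \eqref{taylor},
\begin{equation}
\tau p=\tfrac12\Gamma-q,\qquad2\tau\e=\Gamma\theta-2q,\qquad u=U_*+(\tfrac12\Gamma+q)\nu,\qquad\nu q^2=\tau p\,Q_*^2/P_0 .
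\label{qrel}
\end{equation}
The bounds \eqref{hyp2} give $|z|\le10^{-3}$ and $|q|\le10^{-3}|\tau p|$. It follows that
\begin{equation}
|q|\le5.1\times10^{-4},\quad2\tau|\e|\le0.0112,\quad0.97\le p\le1.022,\quad0.49\le\frac u\nu\le0.51,
\end{equation}
and that $|\nu|q^2\le10^{-10}$.

In the case $(-)$, the condition $v<0$ means that $y>1.998$. Equation \eqref{I0} can be written as
\begin{equation}
\tau\zeta_0=3(1-v)+\nu\big[(2-\tau y)(1+u/\nu)-\tfrac32y\big].
\end{equation}
The bracket is at most $3.02-2.2y$, which is negative. Hence $\zeta_0>0$, contradicting $(-)$.

In the case $(+)$, the condition $v>0$ means that $y<2.002$. Equation \eqref{I1} takes the form $\tau y\zeta_1=c_0+c_1\nu$, with
\begin{align}
c_0&=\tfrac32\Gamma-2\tau(1+z)(\Gamma-\e)+(1+\tfrac12\Gamma)U_*>0.47,\nonumber\\
c_1&=(1+\tfrac12\Gamma)(\tfrac12\Gamma+q)+\tfrac12\theta>0.73,
\end{align}
where we used $2\tau\Gamma=1-\theta^2$. So $\zeta_1\ge0$ requires $y>0$. Subtracting $\tau\zeta_1$ from \eqref{I2} and using \eqref{qrel}, we obtain
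\begin{equation}
2\tau\zeta_2=\nu F+Wv-\tfrac12\Gamma(1+\Gamma)-\tau\e-\frac{c_0}y+\big[3\tau-2+\tau p(1+y)\big]U_* ,
\label{z2}
\end{equation}
where the terms proportional to $\nu$ combine exactly into
\begin{equation}
F=-3q^2+\tfrac32q(3\Gamma-2q)(y-1)-\Big[\frac{c_1}y+(q-\theta)^2\Big](y-1)^2 .
\end{equation}

This form of $F$ is what makes the argument work. Since $c_1/y>0.36$, completing the square gives $F\le15q^2$. Thus $\nu F\le1.5\times10^{-9}$, however large $\nu$ may be. For the other terms, $0<W\le1.043$ and $v\le1.012$ give $Wv\le1.056$, while $\frac12\Gamma(1+\Gamma)\ge0.985$, $\tau|\e|\le0.006$ and $c_0/y\ge0.234$. The term with $U_*$ is below $10^{-9}$. Altogether
\begin{equation}
2\tau\zeta_2<-0.15,
\end{equation}
contradicting $(+)$. No point with large backreaction is stable.

\subsection{Small Backreaction}

We must therefore have $|P_0|x^2<\eta$ throughout the shell. By \eqref{hyp2}, $|Q_*x|$ and $|P_0xs_0|$ are then at most $10^{-7}$, and $|Q_*s_0|\le10^{-10}$. From \eqref{taylor} and \eqref{uz},
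\begin{equation}
|u|\le1.01\eta,\qquad0<\theta=\frac{1-u}{L-2}<5.1\times10^{-4},\qquad|\nu|\le2.01\eta .
\end{equation}
Also $\nu z=As_0$ and $\tau p\nu z=P_0xs_0$ are below $3\times10^{-7}$ in magnitude. Solving \eqref{v} for $y$ then gives
\begin{equation}
|\nu y|\le4.1\eta\,(1+|v|),\qquad|\tau p\,\nu y|\le2.1\eta\,(1+|v|).
\end{equation}
With no assumption on the size of $v$, $y$ or $\e$, the three identities reduce to
\begin{align}
\tau y(\zeta_1+\Gamma-\e)&=\tfrac32\Gamma-v(\Gamma-\e)+E_1,\label{s1}\\
\tau\zeta_0&=3(1-v)-\tau yu+E_0,\label{s0}\\
\tau(\zeta_1+2\zeta_2)&=Wv-\tfrac12\Gamma(1+\Gamma)-\tau\e+\tau p(1+y)u-\nu\tau^2(1-p)^2y^2+E_2,\label{s2}
\end{align}
where $|E_1|\le2\eta$ and $|E_0|,|E_2|\le15\eta(1+|v|)$. In addition, \eqref{uz} gives $|\zeta_1-L\e|\le2.1\eta$.

In the case $(-)$, equation \eqref{s0} and $\zeta_0\le0$ require $\tau yu\ge2.99(1+|v|)$. Hence $\tau|y|\ge2.9\times10^4(1+|v|)$, and \eqref{s1} gives $|\zeta_1+\Gamma-\e|\le\eta(1+|\e|)$. As $L\ge2000$, this forces $|\e|<6\times10^{-4}$, so that $p$ and $W$ are within $0.003$ of unity. On the right-hand side of \eqref{s2}, the term $\tau pyu$ now exceeds $2.98(1+|v|)$ and the term with $\nu$ is non-negative. The rest is at least $-1.01(1+|v|)$. Thus $\zeta_1+2\zeta_2>0$, contradicting $(-)$.

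In the case $(+)$ we have $\zeta_1\ge\max(0,L\e)$, so $\zeta_1+\Gamma-\e$ is at least as large as both $\Gamma$ and $|\Gamma-\e|$. Equation \eqref{s1} then gives $\tau|y|\le1.51+v$. Inserting this in \eqref{s0},
\begin{equation}
0\le3(1-v)+17\eta(1+v),\qquad\text{so that}\qquad v\le1.002 .
\end{equation}
Next we use $\zeta_2\ge0$ and $W\le(2\Gamma-1)(\Gamma+\e)$ in \eqref{s2}, and find $\tau\zeta_1\le v-0.995+2|\e|$. Since $|\e|\le(\zeta_1+2.1\eta)/2000$, this implies $0.49\,\zeta_1\le v-0.994$. Returning to \eqref{s1} for $y$, we conclude that
\begin{equation}
0.994\le v\le1.002,\qquad\zeta_1<0.02,\qquad|1-p|<6\times10^{-4},\qquad0.487\le\tau y\le0.507 .
\label{window}
\end{equation}

A solution cannot remain in this narrow window across the shell. Consider
\begin{equation}
\psi\equiv\frac{Ps}A=\tfrac12(v+\tau y),
\end{equation}
which by \eqref{window} lies between $0.74$ and $0.76$ everywhere in the shell. It is a function of $s$ alone, and $rs'=-xy+\kappa rs$. Using $\d A/\d s=2P$ and $\d P/\d s=b_3$, we get
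\begin{equation}
r\psi'=\Big[2\psi-1-(1-p)\frac\psi\tau\Big]\big(\tau y-\kappa r\,\psi\big)>0.22 .
\end{equation}
As $0<r'<1$, this gives $\d\psi/\d\ln r>0.22$. Across the shell $\psi$ must then grow by more than $0.22\ln1.1>0.02$, which is impossible. This completes the proof.

\section{Restricted Galileons at Finite Mass}

For $\beta=0$ we can exhibit a growing mode and find where it first appears. Define $\sigma_a=\frac12b_1+b_2s_a$ and $\sigma=\sigma_2$, where $b_2=\alpha m^2$ and $b_1=(1-2\alpha)m^2$. Then $A=2\sigma$, $B=\sigma_0+\sigma$, $C=\sigma_1+\sigma$ and $D=\sigma_0+\sigma_1$. Equation \eqref{vec} becomes $\sigma_0\kappa=\sigma(a-\kappa)$. With $E\equiv2a\kappa-\kappa^2$, the second Einstein equation and \eqref{Z} give
\begin{gather}
\sigma^3+2\sigma_0\sigma^2-\left(\tfrac34m^4+b_2E\right)\sigma=-2b_2\sigma_0\kappa/r,\label{cubic}\\
Z_1=3\sigma^2+6\sigma\sigma_0-\tfrac34m^4-b_2E .
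\end{gather}
The scalar constraint \eqref{scal} reads
\begin{equation}
\sigma_1Z_1=-3\sigma_0\sigma^2+(\tfrac34m^4-b_2\kappa^2)(\sigma_0+2\sigma)-b_1b_2E .
\end{equation}
Adding $\sigma_0Z_1$ to it, we arrive at the exact relation
\begin{equation}
DZ_1=\sigma\left[6\sigma_0^2+\tfrac32m^4-2b_2(a^2-a\kappa+\kappa^2)\right]-b_1b_2E .
\label{DZ}
\end{equation}

Take $c=0$ and $\alpha>0$ of order one, and let $r_*=(GM/m^2)^{1/3}$ and $r_0=(GMr_*)^{1/2}$. For $r_0\ll r\ll r_*$ we have $\sigma_0\simeq m^2/2$, and \eqref{cubic} gives $\sigma\simeq-\alpha^{1/3}m^2r_*/r$. This is the screened solution of \cite{BCG}. In \eqref{princ}, a wave of $\A_3$ travelling along the direction $2$ decouples from all other fields. Its squared speed is
\begin{equation}
c_\perp^2=\frac{\chi_{23}}{\chi_{02}}=\frac{(s_0+s)D}{2sC}\simeq\frac{3m^4-2\alpha m^2a^2}{6\sigma^2}.
\label{cperp}
\end{equation}

The decoupling limit sends $m\to0$ at fixed $r_*$, so that $a/m=mr_*^3/r^2\to0$ and only the first term of the numerator survives. That term is not enhanced inside the Vainshtein radius, because the contributions of order $\sigma^2$ cancel in \eqref{DZ}. A correction that is tiny for the background can therefore overturn it. The speed becomes imaginary when
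\begin{equation}
a>m\sqrt{\frac3{2\alpha}},\qquad\text{that is,}\qquad r<r_c=\left(\frac{2\alpha}3\right)^{1/4}\sqrt{\frac{GM}m}.
\end{equation}

For the Sun, with $m=H_0$ and $\alpha=1$, we have $r_0\simeq0.45$ AU, $r_c\simeq2700$ AU and $r_*\simeq100$ pc. At $r=10$ AU equation \eqref{cperp} gives $|c_\perp|\simeq0.03$. A mode with $k^{-1}=10^6$ km then grows by a factor of $e$ in about two minutes. This length is much shorter than $r$, and much longer than the bare strong coupling length $(\mpl m^2)^{-1/3}\sim10^3$ km.

\section{The Broader Picture}

Applied to a static spherical model of the Sun, with the shell just outside its surface, our result shows that a stable screened field needs
\begin{equation}
m_*\gtrsim5\times10^{-27}\,{\rm eV}\simeq3\times10^6H_0 .
\end{equation}
This is a necessary condition, and we do not claim that it is sufficient. With $m\sim H_0$ it can be met only by extreme values of the couplings or of $c$. By \eqref{mstar1}, $|\alpha|$ would have to differ from unity by some thirteen orders of magnitude. The exception for $\beta=0$ and $\alpha>0$ found in \cite{Mixed,BCG} is thus a property of the decoupling limit, which the full theory does not share.

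Our argument has definite limits. It assumes spherical symmetry, a static metric and a stationary reference metric. It concerns linear fluctuations and their energy with respect to the static time, so it does not determine the endpoint of the instability. In particular, it does not exclude screened solutions in which the St\"uckelberg fields have a more general time dependence or break the rotational symmetry of the source, a direction also suggested in \cite{AM,AKW}. If massive gravity with $m_*\sim H_0$ describes the solar system, it must do so through configurations that lack these symmetries.

\renewcommand{\theequation}{A-\Roman{equation}}
\setcounter{equation}{0}
\section*{Appendix A}

Here we derive \eqref{V2} and \eqref{princ}. At fixed metric the perturbed matrix is $e^\lambda(S+\Xi)$, where $\lambda$ is a Lorentz generator and $\Xi$ is the gradient of $\delta\phi$ in the spherical frame:
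\begin{equation}
\Xi^a{}_1=(\xi^a)',\qquad\Xi^1{}_c=\p_c\xi_1-w_c\xi_c,\qquad\Xi^c{}_d=\hat\nabla_d\xi^c+w_c\,\xi_1\delta^c_d .
\end{equation}
Here $w_0=0$, $w_2=w_3=1/r$, and $\hat\nabla$ is the covariant derivative on a surface of constant $l$. The combination $\Xi_{ba}-\Xi_{ab}$ is the tensor $\F_{ab}$ of the main text.

Let $P_{ab}=\p^2V/\p s_a\p s_b$, so that $\p V/\p s_a=Q_{ab}+s_bP_{ab}$. At second order each component of $\lambda$ appears separately. A rotation by $\lambda$ in the $(a,b)$ plane contributes $Q_{ab}[\lambda\F_{ab}-\frac12\lambda^2(s_a+s_b)]$, and a boost contributes the same with the sign of the metric. Eliminating $\lambda$ as in \cite{OT} gives the first term of \eqref{V2}. What remains is
\begin{equation}
V_P=\sum_{a<b}P_{ab}\big(\Xi^a{}_a\Xi^b{}_b-\Xi^a{}_b\Xi^b{}_a\big).
\end{equation}

We first integrate by parts in time and on the sphere, where $\det(\hat\nabla\xi)$ is equivalent to $(\xi_2^2+\xi_3^2)/2r^2$. With $\ell_0=N$, $\ell_2=\ell_3=r$ and $Y=\xi_1^2+\frac12(\xi_2^2+\xi_3^2)$, this gives
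\begin{equation}
V_P\simeq\sum_c\Big[\frac{P_{1c}}{\ell_c}\big(\ell_c\,\xi_1\hat\nabla_c\xi^c\big)'+\sum_{d\neq1,c}P_{cd}w_d\,\xi_1\hat\nabla_c\xi^c\Big]+\frac{P_{12}}rY'+\frac{P_{23}}{r^2}Y .
\end{equation}
We next integrate by parts in $l$, with the measure $Nr^2$. The result is
\begin{equation}
V_P\simeq\sum_cj_c\,\xi^c\p_c\xi_1-\frac{j_2}rY,\qquad j_c=\frac{\ell_c}{Nr^2}\Big(\frac{Nr^2P_{1c}}{\ell_c}\Big)'-\sum_{d\neq1,c}P_{cd}w_d .
\end{equation}
Substituting $\p_c\xi_1=\xi_c'+w_c\xi_c-\F_{1c}$ and integrating by parts once more, we obtain the last two terms of \eqref{V2}, with
\begin{equation}
\mu_1=-\frac{2j_2}r,\qquad\mu_c=w_cj_c-\frac{(Nr^2j_c)'}{Nr^2}.
\end{equation}
Evaluating the derivatives with $s_0'=-as_0$, $s'=(s_1-s)/r+\kappa s$ and \eqref{curv} gives \eqref{mus}.

Finally, we perturb the vierbein by $\delta e^a=\frac12h^a{}_be^b$. The term of $\sqrt{-g}\,V$ bilinear in $h$ and $\Xi$ is
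\begin{equation}
\tfrac12\sqrt{-g}\sum_{a\neq b}Q_{ab}\big(h^a{}_a\Xi^b{}_b-h^a{}_b\Xi^b{}_a\big),
\end{equation}
and its two-derivative part is $\frac12\sqrt{-g}\,h^{ab}X_{ab}$. All other terms of the potential that contain $h$ are of the form $hh$ or $h\F$, and have at most one derivative.

\renewcommand{\theequation}{B-\Roman{equation}}
\setcounter{equation}{0}
\section*{Appendix B}

Here we derive \eqref{I1}--\eqref{I2}, with $\kappa=1$ and $\delta\equiv1-p$. Since $U$, $Q$ and $P$ are affine in each argument,
\begin{gather}
\frac CA=1-\tau y,\qquad\frac DA=\frac\Gamma2-\tau py,\qquad\frac{P_1}P=1-\delta y,\qquad\frac{b_2}P=1-\delta(1+z),\nonumber\\
U_0=u+\nu(1-y),\qquad U_2=u-\tfrac12\Gamma\nu y .
\end{gather}
Equations \eqref{curv} and \eqref{einst} give $K_{23}=L-1$, $K_{02}=\Gamma(1-L/2)$ and
\begin{equation}
K_{12}=K_{02}+\tfrac12\nu(1-y),\qquad K_{01}=K_{23}-\tfrac12\nu(1+\theta y).
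\end{equation}
We also have $A^2/P=\nu/\tau$, $j_0^2/\chi_{01}=4P(v-\tau)$ and $j_2^2/\chi_{12}=2Pv\e^2/\Gamma$.

Divide \eqref{scal} by $A$ and move all terms containing $y$ to the left. They add up to $-\tau y\zeta_1$, and the equation becomes
\begin{equation}
-\tau y\zeta_1+(1+\tfrac12\Gamma)u+\tfrac12\theta\nu=-\tfrac32\Gamma+2\tau(1+z)(2\Gamma-p),
\end{equation}
which is \eqref{I1}.

Direct substitution in \eqref{Z} gives
\begin{equation}
\zeta_0=u+3-4v+\delta\,(2+2z-Ly)+\nu\Big(1-3y+\frac3{2\tau}\Big).
\label{z0raw}
\end{equation}
By \eqref{uz}, $L\delta=u+1-2\Gamma-\zeta_1+(\Gamma-\frac12)\nu/\tau$. Combining this with \eqref{I1},
\begin{equation}
\tau\delta\,(2+2z-Ly)=\tfrac32\Gamma-(2\Gamma-1)v+(1+\tfrac12\Gamma-\tau y)u+\big[\tfrac12\theta-(\Gamma-\tfrac12)y\big]\nu,
\end{equation}
which turns \eqref{z0raw} into \eqref{I0}.

In the sum of the $\mu_a$ the curvatures combine into the left-hand sides of \eqref{einst}, so that
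\begin{align}
(\mu_0+\mu_1+2\mu_2)/P&=pU_0+(1-\delta y)U_1+2U_2+(2\Gamma-1)(1-v\delta/\tau)+2\Gamma-p,\nonumber\\
(\gamma_0+\gamma_1+2\gamma_2)/P&=\big[3\Gamma-2\tau y(\Gamma+p)-\tau^2\delta^2y^2\big]\nu/\tau .
\end{align}
Including the scalar-vector mixing, we find
\begin{align}
\tau(\zeta_0+\zeta_1+2\zeta_2)={}&\tau(3+\Gamma-\e)-\big[(2\Gamma-1)\delta+4\tau+4\tau\e^2/\Gamma\big]v+\tau(3+p-\delta y)u\nonumber\\
&+\big[3\Gamma+\tau p-3\tau y(\Gamma+p)-\tau^2\delta^2y^2\big]\nu .
\end{align}
Subtracting \eqref{I0} gives \eqref{I2}.

\begin{thebibliography}{99}
\bibitem{dRG} C.~de Rham and G.~Gabadadze, Phys.\ Rev.\ D {\bf 82}, 044020 (2010), arXiv:1007.0443.
\bibitem{dRGT} C.~de Rham, G.~Gabadadze and A.~J.~Tolley, Phys.\ Rev.\ Lett.\ {\bf 106}, 231101 (2011), arXiv:1011.1232.
\bibitem{Vainshtein} A.~I.~Vainshtein, Phys.\ Lett.\ B {\bf 39}, 393 (1972).
\bibitem{Mixed} L.~Berezhiani, G.~Chkareuli, C.~de Rham, G.~Gabadadze and A.~J.~Tolley, ``Mixed Galileons and Spherically Symmetric Solutions,'' Class.\ Quant.\ Grav.\ {\bf 30}, 184003 (2013), arXiv:1305.0271.
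\bibitem{KNT} K.~Koyama, G.~Niz and G.~Tasinato, ``Effective theory for the Vainshtein mechanism from the Horndeski action,'' arXiv:1305.0279.
\bibitem{BCG} L.~Berezhiani, G.~Chkareuli and G.~Gabadadze, ``Restricted Galileons,'' Phys.\ Rev.\ D {\bf 88}, 124020 (2013), arXiv:1302.0549.
\bibitem{AM} K.~Aoki and S.~Mizuno, ``Vainshtein mechanism in massive gravity nonlinear sigma models,'' Phys.\ Rev.\ D {\bf 94}, 064054 (2016), arXiv:1607.00173.
\bibitem{AKW} E.~Albertini, J.~Ko\.zuszek and T.~Wiseman, ``Dynamics of dRGT ghost-free massive gravity in spherical symmetry,'' arXiv:2409.18802.
\bibitem{dRKTW} C.~de Rham, J.~Ko\.zuszek, A.~J.~Tolley and T.~Wiseman, ``Graviton propagation in ghost-free massive gravity,'' arXiv:2604.22418.
\bibitem{HR} K.~Hinterbichler and R.~A.~Rosen, JHEP {\bf 07}, 047 (2012), arXiv:1203.5783.
\bibitem{OT} N.~A.~Ondo and A.~J.~Tolley, JHEP {\bf 11}, 059 (2013), arXiv:1307.4769.
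\bibitem{KNT1} K.~Koyama, G.~Niz and G.~Tasinato, Phys.\ Rev.\ D {\bf 84}, 064033 (2011), arXiv:1104.2143.
\bibitem{GM} A.~Gruzinov and M.~Mirbabayi, Phys.\ Rev.\ D {\bf 84}, 124019 (2011), arXiv:1106.2551.
\bibitem{KNKT} N.~Khosravi, G.~Niz, K.~Koyama and G.~Tasinato, ``Stability of the Self-accelerating Universe in Massive Gravity,'' arXiv:1305.4950.
\end{thebibliography}

\end{document}
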